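\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\su}[1]{\mathsf{SU}_{#1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Generic loss of positive curvature]{A generic Ricci flow loses positive sectional curvature or shrinks to a point}
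\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed manifold there is an open and dense set of metrics whose Ricci flow either has negatively curved $2$-planes at some time or shrinks to a point. We assume no symmetry and no bound on the rate of curvature blow-up. On the Aloff--Wallach spaces $W^7_{k_1,k_2}$ and on the Berger space $B^{13}$, we deduce that near almost every invariant metric an open and dense set of Riemannian metrics evolves to metrics with negatively curved $2$-planes.
\end{abstract}

\maketitle

\section{Introduction}

Every Riemannian metric $g$ on a closed manifold $M$ is the initial value of a unique solution $g(t)$ of Hamilton's equation
$$
\frac{\partial}{\partial t}g(t)=-2\Ric(g(t)),
$$
defined on a maximal interval $[0,T)$. The flow \emph{shrinks to a point} if $T<\infty$ and the diameter of $g(t)$ tends to $0$ as $t\to T$.

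Positive sectional curvature, written $\sec>0$, persists along the flow in dimension at most three \cite{Ha82}. It can be lost in higher dimensions. Examples were found by B\"ohm and Wilking \cite{BW07} and by Cheung and Wallach \cite{CW15} on the Wallach spaces, and by Bettiol and Krishnan \cite{BK23} in dimension $4$. Gonz\'alez-\'Alvaro and Zarei \cite{GZ24} treated dimensions $7$ and $13$. They showed that every positively curved Aloff--Wallach space has an invariant metric of $\sec>0$ which acquires non-positively curved planes, and they obtained negatively curved planes on $W^7_{1,1}$ and $B^{13}$.

Among invariant metrics the loss may or may not be typical. It is generic on the Wallach spaces, by Abiev and Nikonorov \cite{AN16}. It never happens on the rank one symmetric spaces, by DeVito, Gonz\'alez-\'Alvaro and Zarei \cite{DGZ26}. On $B^{13}$ each of the two behaviors occurs for an open set of invariant metrics, see Section~\ref{S:Berger}.

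Here we ask how typical the loss is among \emph{all} metrics. We use the $C^\infty$ topology, and we write $\cN$ for the set of metrics on $M$ whose flow has $\sec\geq0$ at all times of its existence. By continuous dependence on the initial metric, $\cN$ is closed.

\begin{theo}\label{THM:A}
Let $M$ be a closed connected manifold of dimension $n\geq2$. The Ricci flow of every interior point of $\cN$ shrinks to a point. Consequently, for an open and dense subset of the metrics of positive sectional curvature on $M$, the Ricci flow either develops negatively curved $2$-planes or shrinks to a point.
\end{theo}

The second assertion follows from the first, because the boundary of $\cN$ is closed and nowhere dense. Neither exception can be dropped. Metrics near the round one stay positively curved and shrink to a point, while some invariant metrics on $B^{13}$ stay positively curved and collapse to $\C P^4$.

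On the spaces studied in \cite{GZ24}, we rule out the second alternative near almost all invariant metrics. This turns the existence of examples into a generic statement.

\begin{theo}\label{THM:B}
Let $M$ be an Aloff--Wallach space $W^7_{k_1,k_2}$ with $0<k_1\leq k_2$, or the Berger space $B^{13}$. Let $g$ be an $\su{3}$-invariant, respectively $\su{5}$-invariant, metric whose normalized Ricci flow does not converge to an Einstein metric of $\sec\geq0$. Then $g$ has a neighborhood in the space of all Riemannian metrics in which the metrics that evolve to metrics with negatively curved $2$-planes are open and dense.

The hypothesis holds for almost every invariant metric. On $B^{13}$ it excludes a single metric up to scaling.
\end{theo}

One would like to replace ``shrinks to a point'' in Theorem~\ref{THM:A} by ``converges after rescaling to a compact shrinking soliton''. If the singularity is of Type~I, subsequential convergence follows from \cite{EMT11}, because the diameter is then $O(\sqrt{T-t})$. We have not been able to exclude Type~II singularities. Nor do we know whether an open set of metrics in $\cN$ on an Aloff--Wallach space can shrink to a point.

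Let us outline the proof of Theorem~\ref{THM:A}. Suppose that a flow in the interior of $\cN$ does not shrink to a point. Its volume still tends to zero. We perturb the initial metric so as to delay the flow near one point of the limit space, but not near another. The volumes of the two regions then become incomparable, contradicting the Bishop--Gromov inequality.

The difficulty is to keep the delay local until the singular time. Two facts make this possible. First, when $\sec\geq0$ the linearized flow preserves positivity, so every solution is bounded by a multiple of the Ricci tensor. Second, the trace of a non-negative solution of the adjoint equation is damped at a rate comparable to the curvature, except where the geometry is two-dimensional, and there the flow is close to a round cylinder. To show this we extend some of Perelman's estimates \cite[\S11]{Pe02} from non-negative curvature operator to $\sec\geq0$. We use Bamler's heat kernel techniques \cite{Ba20} in place of Hamilton's Harnack inequality.

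Non-negative solutions of the linearized flow were studied by Chow and Hamilton \cite{CH97}. One-sided perturbations are central to the work of Chodosh, Choi, Mantoulidis and Schulze \cite{CCMS24} on generic mean curvature flow. For that flow, Sun and Xue \cite{SX22} use backward uniqueness to move a perturbation to the initial time, as we do in Lemma~\ref{L:dense}.

Section~\ref{S:prelim} contains the curvature estimates, and Section~\ref{S:linear} treats the linearized flow. Theorem~\ref{THM:A} is proved in Section~\ref{S:perturb}. Theorem~\ref{THM:B} is proved for Aloff--Wallach spaces in Section~\ref{S:AW} and for $B^{13}$ in Section~\ref{S:Berger}.

\section{Ricci flows of non-negative sectional curvature}\label{S:prelim}

\subsection{Setting and known facts}

Fix $g\in\cN$ with positive scalar curvature $R$, and let $T<\infty$ be its singular time. Choose a neighborhood of $g$ whose flows have uniformly bounded geometry on $[0,3T/4]$ and a uniform positive lower bound for $R$. Their singular times are then uniformly bounded. Let $\cF$ be the family of those flows which start in this neighborhood and in $\cN$. The letters $c,C$ denote positive constants that work for all of $\cF$.

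Along a flow in $\cF$, the distances $d_t$ and the volume forms do not increase, and $|\Rm|\leq CR$. The largest Ricci eigenvalue $\lambda$ satisfies $2\lambda\leq R$, since $R-2\lambda$ is a sum of sectional curvatures. We also use the following facts.

\begin{enumerate}
\item[(F1)] If $r\leq1$ and $|\Rm|\leq r^{-2}$ on $B_t(x,r)$, then $\Vol B_t(x,r)\geq cr^n$ \cite[\S4]{Pe02}.

\item[(F2)] The heat kernel satisfies $K(x,t;y,t')\leq C(t-t')^{-n/2}$. Let $\nu_{x,t;t'}$ be the probability measure $K(x,t;\cdot,t')\,dV_{t'}$. The Wasserstein distance $W_1$ between two such measures, taken with respect to $g(t')$, is non-decreasing in $t'$. Each $(x,t)$ has a \emph{center} $z$ at time $t'$, that is, a point with $\int d_{t'}^2(z,\cdot)\,d\nu_{x,t;t'}\leq C(t-t')$. If $|\Rm|\leq r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$, then $W_1(\nu_{x,t;t'},\delta_x)\leq Cr$ for $t'\in[t-r^2,t]$. See \cite[\S\S2, 3, 7, 9]{Ba20}.

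\item[(F3)] Consider a connected, possibly incomplete, Ricci flow on $[-\varepsilon,0]$ with $\sec\geq0$. The kernel of $\Ric$ at time $0$ is a parallel distribution. At earlier times it is still parallel and contained in the kernel. This is the strong maximum principle \cite[\S8]{Ha86}. It applies because the reaction term in the evolution of $\Ric$ is non-negative when $\sec\geq0$.

\item[(F4)] Let complete pointed manifolds $(M_i,y_i)$ with $\sec\geq0$ converge to an Alexandrov space $(X,y)$ whose tangent cone $T_yX$ splits off $\R^j$. Then every limit of $(\lambda_iM_i,y_i)$ with $\lambda_i\to\infty$ splits off $\R^j$. This follows from the monotonicity of comparison angles and the splitting theorem \cite[Chapter~10]{BBI01}.
\end{enumerate}

\subsection{A Gaussian bound}

The next lemma requires no upper curvature bound. For heat kernel estimates of this kind, see \cite{Zh06}.

\begin{lemma}\label{L:Gauss}
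Consider a Ricci flow on $M\times[t_0,t_1]$ with $\Ric\geq0$, and put $s=t_1-t_0$. Let $f\geq0$ be smooth on $M\times[t_0,t_1)$, with $-\partial_tf\leq\Delta f$ and $f\leq\Lambda(t_1-t)^{-N}$. If $f\to0$ uniformly on $B_{t_1}(y,D)$ as $t\to t_1$, then
$$
f(y,t_0)\leq C(n,N)\,\Lambda s^{-N}e^{-D^2/(64s)}.
$$
\end{lemma}

\begin{proof}
We may assume that $D^2/s$ exceeds a large constant depending on $n$ and $N$. Put $\theta=(t_1-t)/s$ and
$$
r=D\Big(1-\frac{\theta^{1/4}}2\Big),\qquad a=\frac{r'}2=\frac{D\theta^{-3/4}}{16s},\qquad \delta=\sqrt{d_t(y,\cdot)^2+D^2/16}.
$$
In the barrier sense we have $\partial_t\delta\leq0$, $|\nabla\delta|\leq1$ and $\Delta\delta\leq4n/D$. Let $w=\Lambda(t_1-t)^{-N}e^{a(\delta-r)}$. Where $\delta\geq r$ we have $w\geq f$. Where $\delta\leq r$, using $a'\geq0$,
$$
\frac{(-\partial_t-\Delta)w}{w}\geq ar'-a^2-\frac{4na}D-\frac N{s\theta}=a^2-\frac{4na}D-\frac N{s\theta}>0.
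$$
The set $\{\delta\leq r\}$ lies in $B_{t_1}(y,D)$. So for each $\varepsilon>0$ we have $f\leq w+\varepsilon$ at times close to $t_1$. The maximum principle gives $f\leq w$, and $w(y,t_0)=\Lambda s^{-N}e^{-D^2/(64s)}$.
\end{proof}

Applied to the heat kernel of a flow in $\cF$, the lemma gives
$$
K(x,t;y,t')\leq Cs^{-n/2}e^{-c\,d_t(x,y)^2/s},\qquad s=t-t'.
$$
Let $z$ be a center of $(x,t)$ at time $t'$. A ball $B_{t'}(z,C\sqrt s)$ carries half of $\nu_{x,t;t'}$ and has volume at most $Cs^{n/2}$. Hence it contains a point where $K\geq cs^{-n/2}$, and it follows that
\begin{equation}\label{EQ:center}
d_t(x,z)\leq C\sqrt s.
\end{equation}
If $z'$ is a center of $(x',t)$ at time $t'$, then
\begin{equation}\label{EQ:embed}
|d_{t'}(z,z')-d_t(x,x')|\leq C\sqrt s.
\end{equation}
Indeed, the upper bound for $d_{t'}(z,z')$ comes from (F2), and the lower bound from \eqref{EQ:center} and $d_{t'}\geq d_t$.

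\subsection{Volume controls curvature}

Let $\rho(x,t)$ be the supremum of all $r\leq\sqrt t$ such that $|\Rm|\leq r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$.

\begin{proposition}\label{P:volume}
For each $w>0$ there is $c(w)>0$ such that, for flows in $\cF$, the conditions $t\geq T/2$, $r\leq c(w)$ and $\Vol B_t(x,r)\geq wr^n$ imply $\rho(x,t)\geq c(w)r$.
\end{proposition}

\begin{proof}
A \emph{blow-up sequence} $(M,g_i(t),x_i)$ is obtained from flows in $\cF$ by shifting times $\geq T/2$ to $0$ and rescaling parabolically by factors tending to infinity. Call it \emph{non-collapsed} if the volumes of the balls $B_0(x_i,1)$ are bounded below.

If the proposition fails, there is a non-collapsed blow-up sequence with $\rho(x_i,0)\to0$. We may assume that $(M,g_i(0),x_i)$ converges to an $n$-dimensional Alexandrov space $(X,x)$. Among all such sequences, choose one for which the dimension $j$ of the Euclidean factor of $T_xX$ is maximal.

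\emph{Step 1: point selection.} We follow \cite[\S10]{Ba20}. For $t'\leq t$ put
$$
\cD((y,t),(y',t'))=W_1(\nu_{y,t;t'},\delta_{y'})+\sqrt{t-t'}.
$$
By (F2), $\cD$ satisfies the triangle inequality. Choose $A_i\to\infty$ with $A_i\rho(x_i,0)\to0$. Starting at $(x_i,0)$, move whenever possible to a point within $\cD$-distance $A_i\rho$ at which $\rho$ is less than half its current value. The process stops at a point $(y_i,t_i)$. With $\rho_i=\rho(y_i,t_i)$, we have
$$
\cD((x_i,0),(y_i,t_i))\to0,\qquad \rho\geq\rho_i/2\ \text{ on }\ \{\cD((y_i,t_i),\cdot)\leq A_i\rho_i\}.
$$
Fix $L$. Applying the last statement of (F2) repeatedly, we see that the latter set contains $B_{t_i}(y_i,L\rho_i)\times[t_i-L\rho_i^2,t_i]$ for large $i$. So the flows, rescaled by $\rho_i^{-2}$ about $(y_i,t_i)$, subconverge to a complete non-flat ancient flow of bounded curvature. Its final time slice $Y$ is non-flat by (F3).

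\emph{Step 2: splitting.} Let $(X',y)$ be a subsequential limit of $(M,g_i(t_i),y_i)$. The distance from $y_i$ to a center of $(x_i,0)$ at time $t_i$ tends to zero. So by \eqref{EQ:embed}, $(X,x)$ embeds isometrically in $(X',y)$. Hence $X'$ has dimension $n$, and $T_yX'$ splits off $\R^j$. By volume convergence and Bishop--Gromov, $Y$ has Euclidean volume growth. By (F4), $Y=Y'\times\R^j$, where $m=\dim Y'\geq2$.

\emph{Step 3: the asymptotic cone.} If $m=2$, then by (F3) the ancient flow has non-negative curvature operator. Its Euclidean volume growth contradicts \cite[Proposition~11.4]{Pe02}.

Suppose that $m\geq3$, and let $Z$ be the asymptotic cone of $Y'$, with vertex $o$. By a diagonal argument, $Z\times\R^j$ is the limit of a non-collapsed blow-up sequence. Away from $\{o\}\times\R^j$ its tangent cones split off $\R^{j+1}$, so by the maximality of $j$ the radius $\rho$ is locally bounded below there. Thus this part of the cone is smooth, and is locally the final slice of a Ricci flow with $\sec\geq0$.

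The radial field $\partial_r$ of $Z$ lies in the kernel of $\Ric$, which is parallel by (F3). Since $\nabla_v\partial_r=v/r$ for $v\perp\partial_r$, the cone is Ricci-flat, hence flat, away from $o$. Therefore $Z$ is the cone over a spherical space form $S^{m-1}/\Gamma$. By Perelman's stability theorem \cite{Ka07}, $Z$ is a topological manifold near $o$. As $m\geq3$, this forces $\Gamma$ to be trivial. Then $Y'$ is flat by the rigidity in Bishop--Gromov, a contradiction.
\end{proof}

Moving the base points a bounded distance keeps a blow-up sequence non-collapsed. Hence \emph{the final slices of a non-collapsed blow-up sequence subconverge smoothly to a complete manifold, which is locally the final slice of a Ricci flow with $\sec\geq0$.}

\subsection{Derivative estimates}

\begin{proposition}\label{P:deriv}
There is $R_0\geq1$ such that the following holds for flows in $\cF$ at times $t\geq T/2$.
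\begin{enumerate}
\item We have $\rho\geq cR^{-1/2}$. In particular $|\nabla R|^2\leq CR^3$ and $|\Delta R|+|\partial_tR|\leq CR^2$.
\item Wherever $R\geq R_0$,
$$
\frac{|\nabla R|^2}{R^3}+\frac{|\Delta R|}{R^2}\leq\frac1{2n}+C\Big(1-\frac{2\lambda}R\Big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise there are points at which $\rho^2R\to0$, and hence $\rho\to0$. Rescale so that $\rho=1$. By (F1) we get a non-collapsed blow-up sequence, whose limit has $R=0$ at the base point. By (F3) the limit is flat, and by (F1) it is $\R^n$. So balls of arbitrarily large radius have at least half the Euclidean volume, far out in the sequence. Proposition~\ref{P:volume} now contradicts $\rho=1$. The derivative bounds follow from Shi's estimates.

(2) By (1), it suffices to show that the left side tends to zero along points with $R\to\infty$ and $2\lambda/R\to1$. Rescale so that $R=1$, and pass to a smooth limit $Y$.

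At the base point, let $e_1$ be a unit eigenvector for $\lambda$. Since $R=2\lambda$, all planes in $e_1^\perp$ have zero curvature. Jacobi operators are non-negative, so $\Rm(u,v)v=0$ for $u,v\perp e_1$, and hence $\Rm(u,v)w=0$ for $u,v,w\perp e_1$. Diagonalize the Jacobi operator of $e_1$ in an orthonormal basis $e_2,\dots,e_n$, with eigenvalues $a_i\geq0$. The curvature operator is then diagonal. For distinct $i,l\geq2$, the reaction term in the evolution of $\sec(e_i,e_l)$ equals $2a_ia_l$. This sectional curvature vanishes, and so is a minimum over nearby points and earlier times. Hence $a_ia_l=0$, and $\Ric$ has rank two. By (F3), the universal cover of $Y$ is $\Sigma\times\R^{n-2}$, where $\Sigma$ is a complete surface with $R>0$.

Consider the metric $Rg_\Sigma$. By (1) it is complete, and $\log R$ is $C$-Lipschitz for it. By (F1) its unit balls have area at least $c$. Its total area is at most $8\pi$, by Gauss--Bonnet and Cohn-Vossen. So its diameter is at most $C$. Thus $\Sigma$ is compact and
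\begin{equation}\label{EQ:ratio}
\max_\Sigma R\leq C\min_\Sigma R.
\end{equation}
By (1), the limit flow extends backwards for a time $c/\max R$. It remains a product by (F3), and \eqref{EQ:ratio} holds on each slice by the same argument. Since $\min R$ does not increase backwards in time, the extension can be repeated indefinitely. We obtain a compact, non-collapsed, ancient flow of surfaces, which is round by \cite[Corollary~11.3]{Pe02}. Hence $\nabla R=0$ and $\Delta R=0$ on $Y$.
\end{proof}

\begin{corollary}\label{C:decay}
The volume of every flow in $\cF$ tends to zero at its singular time. Moreover, there is $\gamma>0$ such that the volume $V(t)$ of $g(t)$ satisfies
$$
V(T-\theta\tau)\leq\theta^\gamma\,V(T-\tau)
$$
for all $\theta\in(0,1)$ and all small $\tau>0$.
\end{corollary}

\begin{proof}
The diameter is bounded. If the volume were bounded below, then Bishop--Gromov and Proposition~\ref{P:volume} would bound the curvature up to the singular time, which is impossible.

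Next, $|\partial_tR^{-1}|\leq C$ by Proposition~\ref{P:deriv}. If $R(x,t)^{-1}\geq2C(T-t)$ for some $t\geq T/2$, then $R(x,\cdot)$ stays bounded until time $T$. So $\rho(x,\cdot)$ is bounded below, and by (F1) so is $V$, a contradiction. Hence $R\geq\gamma/(T-t)$ for some $\gamma>0$. Now integrate $V'=-\int R\,dV$.
\end{proof}

\section{The linearized flow}\label{S:linear}

Up to Lie derivatives, the linearization of the Ricci flow is the Lichnerowicz heat equation $\partial_th=\Delta_Lh$. In Uhlenbeck's evolving orthonormal frames, this equation and its adjoint read
\begin{equation}\label{EQ:lin}
D_th=\Delta h+2\Rm(h),\qquad\qquad -D_tk=\Delta k+2\Rm(k)-Rk.
\end{equation}
Here $\Rm(h)(v,v)=\sum_ih_i\langle\Rm(v,e_i)e_i,v\rangle$, where $e_i$ is an eigenbasis of $h$ with eigenvalues $h_i$. For solutions $h$ and $k$, the integral $\int\langle h,k\rangle\,dV$ is constant.

When $\sec\geq0$, the inequality $h\geq0$ implies $\Rm(h)\geq0$. By the tensor maximum principle, $h\geq0$ is preserved forwards in time and $k\geq0$ backwards. The tensors $\Ric$ and $g(t)+2(t-t')\Ric$ solve the first equation. In particular $\Ric>0$ is preserved along flows in $\cF$.

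\subsection{Localization}

\begin{proposition}\label{P:local}
Consider a flow in $\cF$ and times $T/2\leq t_0<t_1$, with $s=t_1-t_0\leq1$ and $R\geq R_0$ on $M\times[t_0,t_1]$. Let $h$ solve the Lichnerowicz heat equation, with $h(t_0)\geq0$ supported in a closed set $S$. Then
$$
\tr h(x,t_1)\leq Cs^{-n}e^{-c\,d_{t_1}(x,S)^2/s}\,R(x,t_1)\int_M\tr h(t_0)\,dV_{t_0}.
$$
\end{proposition}

\begin{proof}
Let $\psi\geq0$ be a smooth function of integral one at time $t_1$, supported very close to $x$, and put $\Lambda=\int\psi R\,dV_{t_1}$. Let $k\geq0$ solve the adjoint equation with $k(t_1)=\psi g(t_1)$, and put $f=\tr k$. The trace of \eqref{EQ:lin} gives
\begin{equation}\label{EQ:damp}
-\partial_tf\leq\Delta f-(R-2\lambda)f\leq\Delta f.
\end{equation}
Pairing $k$ with $g(t)+2(t-t')\Ric$ gives $\int f\,dV_{t'}\leq C\Lambda$ for all $t'\in[t_0,t_1]$. We claim that
\begin{equation}\label{EQ:sup}
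f\leq C\Lambda(t_1-t)^{-n}.
\end{equation}

Let $F=(t_1-t)^nR^\beta f$, where $\beta\in(0,1]$ is to be chosen. Let $(x_*,t_*)$ be a maximum point of $F$ on $M\times[t_0,t_1]$, and put $s_*=t_1-t_*>0$. At this point $\nabla\log f=-\beta\nabla\log R$. Using \eqref{EQ:damp}, $\partial_tR=\Delta R+2|\Ric|^2$ and $|\Ric|^2\geq R^2/n$, we find
$$
0\leq(-\partial_t-\Delta)\log F\leq\frac n{s_*}-(R-2\lambda)-\frac{2\beta}nR+2\beta R\left(\frac{|\nabla R|^2}{R^3}+\frac{|\Delta R|}{R^2}\right).
$$
By Proposition~\ref{P:deriv}(2) we can fix $\beta$, depending only on $\cF$, so that the right side is at most $n/s_*-\beta R/n$. Hence $R(x_*,t_*)\leq C/s_*$.

By Proposition~\ref{P:deriv}(1) and (F1), the flow then has bounded geometry at scale $\sqrt{s_*}$ on $B_{t_*}(x_*,c\sqrt{s_*})\times[t_*,t_*+cs_*]$. The mean value inequality for the subsolution $f$ yields $f(x_*,t_*)\leq C\Lambda s_*^{-n/2}$. So $F\leq C\Lambda s_*^{n/2-\beta}\leq C\Lambda$. Since $R\geq1$, this proves \eqref{EQ:sup}.

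Lemma~\ref{L:Gauss}, with $D=d_{t_1}(x,S)/2$, now bounds $f(t_0)$ on $S$ by $C\Lambda s^{-n}e^{-cD^2/s}$. Finally,
$$
\int\psi\tr h\,dV_{t_1}=\int\langle h,k\rangle\,dV_{t_0}\leq\sup_Sf(t_0)\int\tr h\,dV_{t_0}.
$$
We conclude by letting $\psi$ concentrate at $x$.
\end{proof}

\subsection{Prescribing a solution at a late time}

\begin{lemma}\label{L:dense}
Let $t_0<T$. As $h$ ranges over the smooth solutions of the Lichnerowicz heat equation along $g(t)$ on $[0,t_0]$, the tensors $h(t_0)$ are dense in $C^0$.
\end{lemma}

\begin{proof}
Otherwise a non-zero tensor-valued measure annihilates all of them. Solve the adjoint equation backwards from this measure. The solution $k$ is smooth for $t<t_0$, and $k(0)=0$ because $k(0)$ annihilates all initial values. By backward uniqueness for parabolic equations \cite{LM60}, $k(t)=0$ for all $t<t_0$. So the measure vanishes, a contradiction.
\end{proof}

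\section{Perturbing a collapsing flow}\label{S:perturb}

\begin{proof}[Proof of Theorem~\ref{THM:A}]
Let $g$ be an interior point of $\cN$. Then $g$ has $\sec>0$, since a plane of zero curvature could be made negatively curved by a small perturbation. Hence $T<\infty$, the flow has $\Ric>0$, and the previous sections apply.

The distances $d_t$ decrease to a pseudo-metric $d_T$. The convergence is uniform, because $d_t\leq d_0$. Suppose that $d_T\neq0$. After scaling, its diameter is $10$. Choose $p,q$ with $d_T(p,q)=10$, and put $r=d_T(p,\cdot)$.

Let $b=22^{-n}$. With $\gamma$ from Corollary~\ref{C:decay}, fix $\eta\in(0,1/8)$ such that
\begin{equation}\label{EQ:eta}
(8\eta)^\gamma<b^2.
\end{equation}
We shall choose $t_0$ close to $T$, then a tensor $h_0$, and then a small $\sigma_0>0$. Constants written $C'$ may depend on all these choices, but not on $\sigma\in[0,\sigma_0]$ or on $t\in[t_0,T)$.

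\emph{Step 1: the perturbation.} Fix a smooth function $\phi:M\to[0,1]$ which equals $0$ on $\{r\leq4\}$ and $1$ on $\{r\geq6\}$. By Lemma~\ref{L:dense}, there is $h_0$ such that the solution along $g(t)$ with initial value $h_0$ satisfies
\begin{equation}\label{EQ:start}
2\phi\Ric<h<2(\phi+\eta)\Ric\qquad\text{at time }t_0.
\end{equation}
Let $g_\sigma(t)$ be the Ricci flow of $g+\sigma h_0$. From now on, $h$ denotes the solution along $g_\sigma(t)$ with initial value $h_0$. If $\sigma_0$ is small, these flows belong to $\cF$ and \eqref{EQ:start} holds for all of them. We may also assume that $R\geq R_0$ for $t\geq t_0$, since $\min R\to\infty$ along $g(t)$. By the maximum principle,
\begin{equation}\label{EQ:order}
0\leq h\leq4\Ric\qquad\text{for }t\geq t_0.
\end{equation}

Put $\dot g=\partial_\sigma g_\sigma$ and $W=(\operatorname{div}\dot g-\frac12d\tr\dot g)^\sharp$. Let $X$ solve
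$$
\partial_tX=\Delta X+\Ric(X)+W,\qquad X(0)=0.
$$
Then $\dot g+\mathcal L_Xg_\sigma$ solves the Lichnerowicz heat equation, so it equals $h$. Fix $t\geq t_0$, and integrate $X$ in $\sigma$ to a family of diffeomorphisms $\Psi_\sigma$. We have $\partial_\sigma(\Psi_\sigma^*g_\sigma(t))=\Psi_\sigma^*h\geq0$. Hence
\begin{equation}\label{EQ:short}
\Psi_\sigma^*g_\sigma(t)\geq g(t),
\end{equation}
provided that the flows $g_{\sigma'}$ with $\sigma'\leq\sigma$ exist at time $t$.

In fact all the flows exist on $[0,T)$. Otherwise, for some $t<T$ there would be a smallest $\sigma$ whose singular time is at most $t$. By \eqref{EQ:short}, the volume of this flow would be at least $V(t)$ throughout, contradicting Corollary~\ref{C:decay}.

\emph{Step 2: distances.} Write $d^\sigma_t$ for the distance of $g_\sigma(t)$. We claim that, if $t_0$ is close to $T$ and $\sigma_0$ is small, then
\begin{equation}\label{EQ:dist}
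|d^\sigma_t-d_T|\leq1/10\qquad\text{for }t\in[t_0,T).
\end{equation}
Given $\omega>0$, we can arrange that $d^\sigma_t\leq d^\sigma_{t_0}\leq d_T+\omega$. By \eqref{EQ:short}, the bijection $\Phi=\Psi_\sigma^{-1}$ satisfies
$$
d_T(\Phi x,\Phi y)\leq d^\sigma_t(x,y)\leq d_T(x,y)+\omega.
$$
A surjective $1$-Lipschitz self-map of a compact metric space is an isometry \cite[\S1.6]{BBI01}. By the Arzel\`a--Ascoli argument, if $\omega$ is small then any surjection $\Phi$ satisfying these inequalities decreases $d_T$ by at most $1/10$. This proves \eqref{EQ:dist}.

\emph{Step 3: a function that locates the two regions.} The function $r$ is $1$-Lipschitz for $g(t_0)$. Choose a smooth $u_0$ with $|u_0-r|\leq1/10$ and $|\nabla u_0|\leq2$ for $g(t_0)$. Let $u$ solve the heat equation along $g_\sigma(t)$ with $u(t_0)=u_0$. Since $(\partial_t-\Delta)|\nabla u|^2=-2|\nabla^2u|^2$, we have $|\nabla u|\leq3$ for small $\sigma_0$.

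If $z$ is a center of $(x,t)$ at time $t_0$, then $|u(x,t)-u_0(z)|\leq C\sqrt{T-t_0}$. Together with \eqref{EQ:center} and \eqref{EQ:dist}, this gives
\begin{equation}\label{EQ:u}
|u-r|\leq1/2
\end{equation}
when $t_0$ is close to $T$.

Put $\dot u=\partial_\sigma u+X(u)$. Differentiating the heat equation in $\sigma$, and using the equation for $X$, we get
$$
(\partial_t-\Delta)\partial_\sigma u=-\langle\dot g,\nabla^2u\rangle-W(u),\qquad
(\partial_t-\Delta)X(u)=W(u)-\langle\mathcal L_Xg_\sigma,\nabla^2u\rangle.
$$
So $(\partial_t-\Delta)\dot u=-\langle h,\nabla^2u\rangle$. By \eqref{EQ:order}, for every constant $a>0$,
$$
|(\partial_t-\Delta)\dot u|\leq2a|\Ric|^2+\frac2a|\nabla^2u|^2=(\partial_t-\Delta)\Big(aR+\frac{9-|\nabla u|^2}a\Big).
$$
The maximum principle gives $|\dot u|\leq C'+aR+9/a$. Optimizing in $a$, we obtain
\begin{equation}\label{EQ:udot}
|\dot u|\leq C'+6\sqrt R.
\end{equation}

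\emph{Step 4: the delay stays local.} Let $h^+$ and $h^-$ solve the Lichnerowicz heat equation along $g_\sigma(t)$, with values $2\phi\Ric$ and $2(1-\phi)\Ric$ at time $t_0$. Then $h^++h^-=2\Ric$, and $h^+\leq h\leq h^++2\eta\Ric$ by \eqref{EQ:start}.

By \eqref{EQ:dist} and \eqref{EQ:u}, the set $\{u\leq2\}$ has $d^\sigma_t$-distance at least $1$ from the support of $h^+(t_0)$. The same holds for $\{u\geq8\}$ and $h^-(t_0)$. Moreover $\int R\,dV\leq C$, because its time derivative $\int(2|\Ric|^2-R^2)\,dV$ is non-positive. If $t_0$ is close enough to $T$, Proposition~\ref{P:local} therefore gives $\tr h^\pm\leq2\eta R$ on the respective sets. Hence
\begin{equation}\label{EQ:delay}
\tfrac12\tr h\leq2\eta R\quad\text{on }\{u\leq2\},\qquad\qquad\tfrac12\tr h\geq(1-\eta)R\quad\text{on }\{u\geq8\}.
\end{equation}

\emph{Step 5: volumes.} Let $\chi_0,\chi_1:\R\to[0,1]$ be squares of smooth functions such that
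\begin{itemize}
\item $\chi_0=1$ on $(-\infty,\frac32]$ and $\chi_0=0$ on $[2,\infty)$,
\item $\chi_1=0$ on $(-\infty,8]$ and $\chi_1=1$ on $[\frac{17}2,\infty)$.
\end{itemize}
Let $V(\sigma,t)$ be the volume of $g_\sigma(t)$, and put $V_j(\sigma,t)=\int\chi_j(u)\,dV$. By \eqref{EQ:dist} and \eqref{EQ:u}, $\chi_0(u)=1$ on the ball of radius $1/2$ about $p$, and $\chi_1(u)=1$ on the one about $q$. The diameter is at most $11$. So Bishop--Gromov yields
\begin{equation}\label{EQ:BG}
bV\leq V_j\leq V.
\end{equation}
Integration by parts gives
$$
\partial_tV_j=-\int\big(\chi_jR+\chi_j''|\nabla u|^2\big)\,dV,\qquad
\partial_\sigma V_j=\int\big(\tfrac12\chi_j\tr h+\chi_j'\dot u\big)\,dV.
$$
Since $|\chi_j'|\leq C\sqrt{\chi_j}$, inequality \eqref{EQ:udot} implies $|\chi_j'\dot u|\leq\eta\chi_jR+C'$. Combining this with \eqref{EQ:delay} and \eqref{EQ:BG}, we arrive at
$$
(\partial_\sigma+3\eta\,\partial_t)V_0\leq C'V_0,\qquad\qquad(\partial_\sigma+\tfrac12\partial_t)V_1\geq-C'V_1.
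$$
For small $\varepsilon>0$, integrate these inequalities along the two segments which start on $\{\sigma=0\}$ and end at $P=(\varepsilon,T-\eta\varepsilon)$. They start at the times $T-4\eta\varepsilon$ and $T-(\frac12+\eta)\varepsilon$. Using \eqref{EQ:BG} and the monotonicity of the volume, we get
$$
b^2V(0,T-\varepsilon/2)\leq b\,e^{C'\varepsilon}V_1(P)\leq e^{C'\varepsilon}V_0(P)\leq e^{2C'\varepsilon}V(0,T-4\eta\varepsilon).
$$
By Corollary~\ref{C:decay}, $b^2\leq e^{2C'\varepsilon}(8\eta)^\gamma$. Letting $\varepsilon\to0$ contradicts \eqref{EQ:eta}. Hence $d_T=0$.
\end{proof}

\section{Aloff--Wallach spaces}\label{S:AW}

\subsection{Nearby flows do not shrink to a point}

Fix $2\leq m<n$. Let $\mathcal C$ be the $\mathsf O_n$-orbit of the curvature tensor of the round cylinder $S^m\times\R^{n-m}$ of scalar curvature one. For a metric with $R>0$, define
$$
\cE=\dist(\Rm/R,\mathcal C)+\frac{|\nabla R|}{R^{3/2}}+\frac{|\Delta R|}{R^2}.
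$$

\begin{proposition}\label{P:open}
Let $g\in\cN$ be homogeneous with $R>0$. Suppose that, as $t\to T$, we have $\cE\to0$ and $(M,g(t))$ converges to a compact Alexandrov space $B$ all of whose tangent cones are $\R^{n-m}$. Then $g$ has a neighborhood in which the complement of $\cN$ is open and dense.
\end{proposition}

\begin{proof}
By Theorem~\ref{THM:A}, it suffices to show that no metric of $\cN$ near $g$ shrinks to a point. Suppose that $g_i\to g$ are such metrics, with singular times $T_i$.

Fix a small $\varepsilon=\varepsilon(n)>0$. Then $\cE\leq\varepsilon$ implies $\partial_tR\geq R^2/m$. Choose $t_*<T$ such that $\cE\leq\varepsilon/2$ along $g(t)$ for $t\geq t_*$. Let $t_i\leq T_i$ be maximal such that $\cE<\varepsilon$ along $g_i(t)$ on $[t_*,t_i)$. Then $\liminf t_i\geq T$, and $R\leq m/(t_i-t)$ on this interval. Since the scalar curvature of $g(t)$ tends to infinity, it follows that $t_i\to T$.

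By Hamilton's distance estimate \cite[Lemma~8.3]{Pe02}, the distances of $g_i$ change by at most $C\sqrt{t_i-t}$ between the times $t$ and $t_i$. So the slices of $g_i$ at times sufficiently close to $t_i$ converge to $B$. Because $g_i$ shrinks to a point, we must have $t_i<T_i$ for large $i$. Choose $x_i$ with $\cE(x_i,t_i)=\varepsilon$. Note that $R(x_i,t_i)\to\infty$, since $R$ is increasing in time.

Rescale so that $R(x_i,t_i)=1$. By Propositions~\ref{P:volume} and~\ref{P:deriv}, the slices at time $t_i$ subconverge smoothly. By (F4), the limit is a product $Y\times\R^{n-m}$. As $\cE\leq\varepsilon$, the sectional curvature of $Y$ is close to $1/(m(m-1))$ on a ball whose radius is large when $\varepsilon$ is small. So $Y$ is compact by Myers' theorem.

Since $R$ is increasing in time, the rescaled flows subconverge to an ancient flow of bounded curvature with $\cE\leq\varepsilon$. By (F3) it is a product $Y(t)\times\R^{n-m}$. A compact ancient flow whose curvature is pinched this closely has constant curvature. This is proved in \cite{BHS11} for $m\geq3$, and for $m=2$ it follows from (F1) and \cite[Corollary~11.3]{Pe02}. Thus $\cE=0$ in the limit, a contradiction.
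\end{proof}

\subsection{Invariant Einstein metrics}

We write $W^7_{k_1,k_2}=\su{3}/\mathsf S^1$. Its isotropy representation is the sum of a line $\mathfrak p_0$ and three root planes $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$. An invariant metric is \emph{diagonal} if it arises from the bi-invariant metric $-\frac12\tr(XY)$ by scaling these four summands. All invariant metrics are diagonal unless $k_1=k_2=1$, see \cite[Section~2]{GZ24}.

\begin{lemma}\label{L:null}
The invariant metrics on $W^7_{k_1,k_2}$ whose normalized flow converges to an Einstein metric form a set of measure zero.
\end{lemma}

\begin{proof}
On invariant metrics of volume one, the normalized flow is, up to a constant factor, the gradient flow of the scalar curvature. C.~Wang and M.~Wang \cite[Section~2.2]{WW18} proved that its Hessian has a positive direction at every diagonal Einstein metric. We check below that the normalizer of $\mathsf S^1$ carries every invariant Einstein metric to a diagonal one.

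Each critical point thus has a neighborhood such that the trajectories remaining in it lie on a center-stable manifold of positive codimension. Countably many of these neighborhoods cover the critical set. The preimages of their center-stable manifolds under the flow at integer times form a null set, which contains all convergent trajectories.

It remains to consider $W^7_{1,1}$, where the claim is part of Nikonorov's classification \cite{Ni04}. Here is a short verification. An invariant metric consists of an inner product $A$ on $\mathfrak p_0\oplus\mathfrak p_1=\mathfrak{su}_2$ and a Hermitian one on $\mathfrak p_2\oplus\mathfrak p_3=\C^2$. Using the normalizer, we bring the latter to the form $\diag(s_1,s_2)$. In the formula for the scalar curvature, the terms involving both are linear in $A$ or in $A^{-1}$, and are invariant under rotations about $\mathfrak p_0$. Comparison with the diagonal case \cite[Proposition~2.3]{GZ24} gives
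$$
R=\sum_i\Big(\frac4{a_i}-\frac{2a_i^2}{\det A}\Big)+\frac{12}{s_1}+\frac{12}{s_2}-\mu\big(\tr A^{-1}-(A^{-1})_{11}\big)-\frac{\tr A}{s_1s_2}-\frac{\mu A_{11}}{2s_1s_2}.
$$
Here the $a_i$ are the eigenvalues of $A$, the first basis vector spans $\mathfrak p_0$, and $\mu=(s_1-s_2)^2/(s_1s_2)$.

Suppose that the metric is Einstein. If $\mu>0$, then criticality under rotations of $A$ makes $\mathfrak p_0$ an eigenspace of $A^{-1}-A/(2s_1s_2)$, hence of $A$. So in all cases we may assume that $A=\diag(a_1,a_2,a_3)$. The three numbers $r_i=-a_i\,\partial R/\partial a_i$ must be equal. Now
$$
r_2-r_3=(a_2-a_3)\Big(\frac{4(a_2+a_3-a_1)}{\det A}+\frac\mu{a_2a_3}+\frac1{s_1s_2}\Big).
$$
So $a_2\neq a_3$ would force $a_1>a_2+a_3$. But then
$$
r_1-r_2\geq(a_1-a_2)\Big(\frac{4(a_1+a_2-a_3)}{\det A}+\frac1{s_1s_2}\Big)>0.
$$
Hence $a_2=a_3$, and the metric is diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:B} for $W^7_{k_1,k_2}$]
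The hypothesis holds almost everywhere by Lemma~\ref{L:null}. Since $\cN$ is closed, we may assume that $g\in\cN$. Then $R>0$ and $T<\infty$. By B\"ohm \cite{Bo15} the flow is of Type~I, that is, $|\Rm|\leq C/(T-t)$. Hence
\begin{equation}\label{EQ:typeI}
0\leq d_t-d_T\leq C\sqrt{T-t}.
\end{equation}

Suppose first that $d_T=0$. By \eqref{EQ:typeI}, the volume is at most $C(T-t)^{7/2}$. So the normalized flow exists for all time, and its scalar curvature is positive, increasing and bounded. By the Palais--Smale theorem of B\"ohm, Wang and Ziller \cite[Theorem~A]{BWZ04}, it accumulates at an invariant Einstein metric. By the {\L}ojasiewicz inequality it converges to this metric, which has $\sec\geq0$. This is excluded by hypothesis.

Thus $(M,g(t))$ converges to an Alexandrov space $B$ of dimension $k\geq1$, on which $\su{3}$ acts transitively by isometries. Regular points exist, so all tangent cones of $B$ are $\R^k$. Moreover $B=\su{3}/K$ for a proper closed subgroup $K$. As $\dim K\leq4$, we have $m:=7-k\leq3$.

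By \cite[Theorem~1.1]{EMT11}, the metrics $g(t)/(T-t)$ subconverge, along any sequence $t\to T$, to a non-flat gradient shrinking soliton. It splits as $Y^m\times\R^k$ by (F4). By \eqref{EQ:typeI} its asymptotic cone is $\R^k$, so $Y$ is compact. A compact shrinking soliton of dimension $2$ or $3$ has constant curvature \cite{Iv93}. Hence $\cE\to0$, and Proposition~\ref{P:open} applies.
\end{proof}

\section{The Berger space}\label{S:Berger}

The space $B^{13}=\su{5}/\mathsf{Sp}_2\mathsf S^1$ fibers over $\C P^4$, with totally geodesic fibers $\R P^5$ of constant curvature. Its invariant metrics are obtained from the normal one by scaling the fibers by $x_1$ and the horizontal spaces by $x_2$. Put $x=x_1/x_2$. By P\"uttmann \cite{Pu99}, the metric has $\sec>0$ for $x<2$, and has negatively curved planes for $x>2$. The Ricci eigenvalues recalled in \cite[Section~4]{GZ24} give
$$
x_1'=-2(8+x^2),\qquad x_2'=-\frac52(8-x),\qquad x'=-\frac{9(x-x_-)(x-x_+)}{2x_2},
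$$
where $x_\pm=(20\pm4\sqrt7)/9$. Note that $0<x_-<2<x_+$.

\begin{proof}[Proof of Theorem~\ref{THM:B} for $B^{13}$]
Suppose that $x(0)>x_-$. Then $x$ stays between $x(0)$ and $x_+$, so $x_2\to0$ at the singular time. As $x_2'$ is bounded, $\int dt/x_2$ diverges, and therefore $x\to x_+$. Thus $g\notin\cN$, and the same holds for all nearby metrics.

Suppose that $x(0)<x_-$. Then $x$ decreases, so the flow has $\sec>0$ at all times, and $x'\leq-c/x_2$. Hence $\int dt/x_2$ is finite. As $x_2'$ is bounded, $x_2$ has a positive limit, and so $x_1\to0$. The flow therefore converges to $\C P^4$, and $g(t)/x_1$ converges smoothly to $\R P^5\times\R^8$. Proposition~\ref{P:open} applies with $m=5$.

The only remaining case is $x(0)=x_-$, the positively curved Einstein metric.
\end{proof}

\begin{thebibliography}{CCMS24}

\bibitem[AN16]{AN16} N.~A. Abiev and Yu.~G. Nikonorov, \emph{The evolution of positively curved invariant Riemannian metrics on the Wallach spaces under the Ricci flow}, Ann. Global Anal. Geom. 50 (2016).

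\bibitem[Ba20]{Ba20} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[BK23]{BK23} R.~G. Bettiol and A.~M. Krishnan, \emph{Ricci flow does not preserve positive sectional curvature in dimension four}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem[B\"o15]{Bo15} C.~B\"ohm, \emph{On the long time behavior of homogeneous Ricci flows}, Comment. Math. Helv. 90 (2015).

\bibitem[BWZ04]{BWZ04} C.~B\"ohm, M.~Wang and W.~Ziller, \emph{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. 14 (2004).

\bibitem[BW07]{BW07} C.~B\"ohm and B.~Wilking, \emph{Nonnegatively curved manifolds with finite fundamental groups admit metrics with positive Ricci curvature}, Geom. Funct. Anal. 17 (2007).

\bibitem[BHS11]{BHS11} S.~Brendle, G.~Huisken and C.~Sinestrari, \emph{Ancient solutions to the Ricci flow with pinched curvature}, Duke Math. J. 158 (2011).

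\bibitem[BBI01]{BBI01} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem[CW15]{CW15} M.-W. Cheung and N.~R. Wallach, \emph{Ricci flow and curvature on the variety of flags on the two dimensional projective space over the complexes, quaternions and the octonions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem[CCMS24]{CCMS24} O.~Chodosh, K.~Choi, C.~Mantoulidis and F.~Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. 237 (2024).

\bibitem[CH97]{CH97} B.~Chow and R.~S. Hamilton, \emph{Constrained and linear Harnack inequalities for parabolic equations}, Invent. Math. 129 (1997).

\bibitem[DGZ26]{DGZ26} J.~DeVito, D.~Gonz\'alez-\'Alvaro and M.~Zarei, \emph{Ricci flow preserves positive sectional curvature on homogeneous spheres}, arXiv:2606.21417.

\bibitem[EMT11]{EMT11} J.~Enders, R.~M\"uller and P.~M. Topping, \emph{On Type I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011).

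\bibitem[GZ24]{GZ24} D.~Gonz\'alez-\'Alvaro and M.~Zarei, \emph{Positive sectional curvature is not preserved under the Ricci flow in dimensions seven and thirteen}, arXiv:2403.13764.

\bibitem[Ha82]{Ha82} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).

\bibitem[Ha86]{Ha86} R.~S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem[Iv93]{Iv93} T.~Ivey, \emph{Ricci solitons on compact three-manifolds}, Differential Geom. Appl. 3 (1993).

\bibitem[Ka07]{Ka07} V.~Kapovitch, \emph{Perelman's stability theorem}, Surveys in Differential Geometry XI, International Press, 2007.

\bibitem[LM60]{LM60} J.-L. Lions and B.~Malgrange, \emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand. 8 (1960).

\bibitem[Ni04]{Ni04} Yu.~G. Nikonorov, \emph{Compact homogeneous Einstein 7-manifolds}, Geom. Dedicata 109 (2004).

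\bibitem[Pe02]{Pe02} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[P\"u99]{Pu99} T.~P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. 138 (1999).

\bibitem[SX22]{SX22} A.~Sun and J.~Xue, \emph{Generic regularity of level set flows with spherical singularity}, arXiv:2204.07896.

\bibitem[WW18]{WW18} C.~Wang and M.~Y.-K. Wang, \emph{Instability of some Riemannian manifolds with real Killing spinors}, arXiv:1810.04526.

\bibitem[Zh06]{Zh06} Q.~S. Zhang, \emph{Some gradient estimates for the heat equation on domains and for an equation by Perelman}, Int. Math. Res. Not. (2006).

\end{thebibliography}

\end{document}
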